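\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{notation}{\bf Notation}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\LG}{LG}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\Fpbar}{\overline{\mathbb F}_p}
\newcommand{\bfG}{\mathbf G}
\newcommand{\K}{\mathsf K}
\newcommand{\Mss}{\mathcal M_{\mathsf K}^{\rm ss}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
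\newcommand{\cI}{\mathcal I}
\newcommand{\br}{\mathbf r}
\newcommand{\half}{\tfrac12}

\begin{document}

\title[The supersingular locus at ramified primes]{Irreducible components of the supersingular locus for quaternionic unitary groups over totally real fields at ramified primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Terakado, Xue and Yu counted the irreducible components of the supersingular locus of a PEL Shimura variety of type C at an odd unramified prime. We allow the prime to be $2$ and to ramify both in the totally real field and in the quaternion algebra. In rank one we count the components of every dimension, with no hypothesis on the prime. In arbitrary rank we find the dimension and the number of top-dimensional components, and we decide when the locus is equidimensional. Two local situations are left open in higher rank, and only one of them can occur in odd rank.
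\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and an integer $N\ge3$ prime to $p$. Let $F$ be a totally real field of degree $g$, and let $B$ be a totally indefinite quaternion $F$-algebra of discriminant $\Delta$. We equip $B$ with a positive involution $b^*=\gamma\bar b\gamma^{-1}$, where $\bar\gamma=-\gamma$, and with a $*$-stable maximal order $O_B$. For $v\mid\Delta$ let $\ord_{\Pi_v}$ be the normalized valuation of $B_v$. We assume that there is a self-dual skew-Hermitian $O_B$-lattice of rank $m$. By \cite[Theorem 1.2]{TXY}, this means that $m$ is even or that $\ord_{\Pi_v}(\gamma)$ is odd for all $v\mid\Delta$.

Let $\bfG$ be the similitude group of this lattice and $\K\subset\bfG(\widehat\Z)$ the principal congruence subgroup of level $N$. Let $\mathcal M_\K$ be the moduli scheme over $\Fpbar$ of principally polarized $O_B$-abelian varieties of dimension $2gm$ with level-$N$ structure, subject to the determinant condition \cite[\S3.5]{TXY}. We write $\Mss$ for its supersingular locus.

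Let $D$ be the quaternion $F$-algebra in the Brauer class of $B\otimes_\Q D_{p,\infty}$, where $D_{p,\infty}/\Q$ is ramified exactly at $p$ and $\infty$, and let $\Delta'$ be the discriminant of $D$. Put
\[
C=[\bfG(\widehat\Z):\K]\cdot\frac{(-1)^{gm(m+1)/2}}{2^{gm}}\prod_{j=1}^m\zeta_F(1-2j)\prod_{v\mid\Delta'}\lambda_v .
\]
Here, with $q_v$ the cardinality of the residue field,
\[
\lambda_v=\begin{cases}\prod_{i=1}^m(q_v^i+(-1)^i)&\text{if $m$ is odd, or $v\nmid p$ and $\ord_{\Pi_v}(\gamma)$ is odd;}\\[2pt] \prod_{i=1}^{m/2}(q_v^{4i-2}-1)&\text{otherwise.}\end{cases}
\]
The first factor of $C$ is written $|\bfG(\Z/N\Z)|$ in \cite{TXY}. For $v\mid p$ let $e_v$ and $f_v$ be the ramification index and the inertia degree, and put $n_v=e_vf_v$.

\begin{thm}[{Terakado--Xue--Yu \cite[Theorem 1.4]{TXY}}]\label{old}
If $p$ is odd, unramified in $F$ and prime to $\Delta$, then $\Mss$ has $C\prod_{v\mid p}\binom{f_v}{\lfloor f_v/2\rfloor}^m$ irreducible components.
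\end{thm}

The proof rests on the Chen--Zhu conjecture, proved by Nie \cite{Nie} and Zhou--Zhu \cite{ZZ}, and on the description of stabilizers by He--Zhou--Zhu \cite{HZZ} and Nie. These results extend to quasi-split groups with very special level \cite{Ham,HZZ}. When a place above $p$ divides $\Delta$, the group $\bfG_{\Q_p}$ is not quasi-split and they do not apply. For $F=\Q$ this situation was studied for $m=1$ in the appendix of \cite{TXY}, and for $m=2$ by Oki \cite{Oki} and Wang \cite{Wa1,Wa2}. Our purpose is to treat it over an arbitrary totally real field, where the answer depends on $e_v$ and on the parity of $f_v$.

We need two more pieces of notation. For an integer $r\ge0$ put
\[
\partial(r)=\lfloor r/2\rfloor\,\frac{m(m+1)}2+\bigl(r-2\lfloor r/2\rfloor\bigr)\lfloor m^2/4\rfloor .
\]
Let $\chi_\mu$ be the irreducible character of $\mathrm{Spin}_{2m+1}$ of highest weight $\mu/2$. We write $\chi_r$ if $\mu=(r^m)$ and $\chi_{r,k}$ if $\mu=(r^k,(r-2)^{m-k})$, and we put $\chi_{1,k}=0$ for $k<m$. For a character $\chi$, let $[\chi]$ be the sum of the multiplicities of the weights $0$ and $(\half,\dots,\half)$. For instance $[\chi_1^f]=\binom f{\lfloor f/2\rfloor}^m$.

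\begin{thm}\label{main}
Let $p$ be any prime. Assume that every $v\mid p$ dividing $\Delta$ satisfies:
\begin{itemize}
\item[(a)] $\ord_{\Pi_v}(\gamma)$ is odd (this is automatic for odd $m$);
\item[(b)] if $f_v=2$, then $e_v=1$ or $m=1$.
\end{itemize}
For $v\mid p$ write $e=e_v$, $f=f_v$, and put
\[
(s_v,\kappa_v)=\begin{cases}
\bigl(0,\ [\chi_e^f]\bigr)&\text{if $v\nmid\Delta$;}\\[2pt]
\bigl(f,\ 2\,[\chi_{e-1}^f]\bigr)&\text{if $v\mid\Delta$ and $f$ is odd;}\\[2pt]
\bigl(f-1,\ 2f\sum_{k=1}^mk\,[\chi_{e-1}^{f-1}\chi_{e,k}]\bigr)&\text{if $v\mid\Delta$ and $f$ is even,}
\end{cases}
\]
except that $\kappa_v=9$ instead of $8$ if $v\mid\Delta$ and $(m,e,f)=(2,1,2)$.

{\rm(1)} The locus $\Mss$ has dimension $\sum_{v\mid p}\partial(n_v+s_v)$. It has exactly $C\prod_{v\mid p}\kappa_v$ irreducible components of this dimension.

{\rm(2)} It is equidimensional if and only if $p$ is prime to $\Delta$, or $m=1$ and $f_v\le2$ for all $v\mid p$ dividing $\Delta$.
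\end{thm}

For example, if $v\mid\Delta$ and $e_v=1$, then $\kappa_v=2$ for odd $f_v$, and $\kappa_v=2mf_v$ for even $f_v$, apart from the one exception.

Components of smaller dimension are plentiful. Under (a), Proposition \ref{eps} constructs components of dimension $\sum_v\partial(n_v+s_v)$ for every choice of odd numbers $s_v\le f_v$ at the places $v\mid p$ dividing $\Delta$. In rank one we find all components, and no hypothesis remains.

\begin{thm}\label{rankone}
Let $m=1$ and let $p$ be any prime. Then
\[
\sum_{Z}t^{\dim Z}=C\prod_{v\mid p}P_v(t),
\]
where $Z$ runs over all irreducible components of $\Mss$. Here, with $(e,f,n)=(e_v,f_v,n_v)$, we put $P_v(t)=[\chi_e^f]\,t^{\lfloor n/2\rfloor}$ if $v\nmid\Delta$, and
\[
P_v(t)=\sum_{\substack{1\le s\le f\\ s\ \mathrm{odd}}}\frac{2f}{s}\sum_{\substack{j_1,\dots,j_s\ge0\\ j_1+\dots+j_s=f-s}}[\chi_{e-1}^s\,\chi_{j_1e}\cdots\chi_{j_se}]\;t^{\lfloor(n+s)/2\rfloor}\qquad\text{if }v\mid\Delta .
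\]
\end{thm}

For $F=\Q$ and $p\mid\Delta$ this gives $P_p(t)=2t$, which recovers the count for Shimura curves in the appendix of \cite{TXY}.

The factors at places $v\nmid\Delta$ follow quickly from the results quoted above and from Takaya's equidimensionality theorem \cite{Tak}. The new content concerns the places $v\mid\Delta$. For $m\ge2$ we do not treat places where (a) or (b) fails, and we do not determine the total number of components when $\Mss$ is not equidimensional. Condition (b) cannot simply be dropped; see Remark \ref{sharp}.

The proof goes as follows. At a place $v\mid\Delta$ the Dieudonn\'e modules correspond to Frobenius-periodic polygons in the building of $\Sp_{2m}$ whose corners are midpoints of edges. Forgetting suitable endpoints of these edges, we obtain families of polygons which fiber over affine Deligne--Lusztig varieties of hyperspecial level (Section \ref{sec:fam}). The main task is to show that they exhaust the top-dimensional components. We retract a polygon onto an apartment and bound the dimension of a component by a cost attached to a sequence of sign vectors (Proposition \ref{key}). For even $f_v$ this sequence is antiperiodic, and we find its minimal cost when $f_v\ge4$ (Proposition \ref{comb}). The case $(e_v,f_v)=(1,2)$ needs a finer count, given in the appendix.

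The use of retractions for affine Deligne--Lusztig varieties is due to G\"ortz--Haines--Kottwitz--Reuman \cite{GHKR}; see also \cite{MST}. Retracted geodesics are the Hecke paths of Kapovich--Millson \cite{KM}, and our estimate at their folding points adapts an argument of Gaussent--Rousseau \cite{GR}.

\begin{notation}
We put $\rho_k=k(k+1)/2$ and $\rho=\rho_m$. A \emph{pair} means $(a,b)$ with $1\le a\le b\le m$, so there are $\rho$ pairs. Spaces of lattices are perfect schemes over $\Fpbar$, as in \cite{Zhu}.
\end{notation}

\section{Local lattices and polygons}\label{sec:loc}

Let $E/\Q_p$ be a finite extension of degree $n=ef$, with ramification index $e$ and uniformizer $\pi$. Let $L$ be the completion of its maximal unramified extension, with Frobenius $\sigma$ over $E$. Let $V$ be a symplectic $L$-space of dimension $2m$ and $\cB$ the building of $\Sp(V)$.

\subsection{Special vertices and edges}
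A lattice $A\subset V$ has \emph{level} $l$ if $A^\vee=\pi^{-l}A$. The homothety classes of such lattices are the special vertices of $\cB$, and we call $l\bmod2$ the \emph{type}. A symplectic basis $(y_a,y_a')$ identifies an apartment with $\R^m$: the lattice spanned by the $\pi^{k_a}y_a$ and $\pi^{l-k_a}y_a'$ has coordinates $x_a=l-2k_a$. We scale the positive roots as
\[
\Sigma^+=\{x_a\}\cup\{\half(x_a\pm x_b)\mid a<b\},
\]
so that the walls are given by $\alpha\in\Z$. The vertices are the points of $\Z^m$, and the special ones are those whose coordinates have equal parity. For $x,x'\in\cB$ we compute in a common apartment
\[
d(x,x')=\max_a|x_a-x'_a|,\qquad \|x-x'\|=\sum_{\alpha\in\Sigma^+}|\alpha(x-x')| .
\]
Then $d$ is a metric, and $\|\mu\|=\sum_{a\le b}\max(|\mu_a|,|\mu_b|)$. For special vertices, $\inv(x,x')$ is the decreasing rearrangement of $(|x_a-x_a'|)_a$.

Let $A,A'$ have levels $l,l+r$ with $r\ge1$. Then $A'\subset A$ if and only if $d(A,A')\le r$. In that case
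\begin{equation}\label{rank}
\operatorname{rank}(A'/\pi A'\to A/\pi A)=\#\{\text{entries of $\inv(A,A')$ equal to $r$}\}.
\end{equation}
The special vertices at distance $1$ from $A$ form the Lagrangian Grassmannian $\LG$ of $A/\pi A$, of dimension $\rho$.

By an \emph{edge} we always mean an edge joining two special vertices, and we identify it with its midpoint. In an apartment these midpoints are the points of $(\half+\Z)^m$. The following is checked one coordinate at a time.
\begin{equation}\label{ends}
\parbox{0.8\textwidth}{Two edges are at distance at most $e$ if and only if each endpoint of the first is at distance at most $e$ from the endpoint of the second whose type differs from its own by $e$.}
\end{equation}

Let $\Phi$ be an isoclinic $\sigma$-linear similitude of $V$, and let $J$ be its centralizer in $\Sp(V)$. Up to conjugacy, $\Phi$ is determined by the valuation of its multiplier \cite{Kot}. We call $\Phi$ \emph{even} or \emph{odd} according to this valuation. Then $J$ is $\Sp_{2m}(E)$ or its non-split inner form, respectively. If $\Phi$ is even, put $\Sigma_0=\emptyset$. If $\Phi$ is odd, let $\Sigma_0$ consist of the roots $\half(x_{2k-1}-x_{2k})$ for $2k\le m$, together with $x_m$ if $m$ is odd. These are mutually orthogonal simple roots. Put $\delta=|\Sigma_0|$. If $r$ has the parity of $\Phi$, then
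\[
\partial(r)=\half(r\rho-\delta).
\]
We fix a $\Phi$-stable apartment $\cA=\R^m$ on which $\Phi$ acts by the product $\tau$ of the reflections in the hyperplanes $\alpha=\half$, $\alpha\in\Sigma_0$. For odd $\Phi$ this is the map
\[
(x_{2k-1},x_{2k})\mapsto(x_{2k}+1,\,x_{2k-1}-1),\qquad x_m\mapsto1-x_m\ \ (m\text{ odd}).
\]
Such an apartment exists because $\tau$ has finite order and exchanges the two types exactly when $\Phi$ is odd.

\subsection{Polygons of special vertices}
Let $\mu_1,\dots,\mu_s$ be relative positions of special vertices whose parities add up to that of $\Phi$. Let $X(\mu_1,\dots,\mu_s)$ be the space of sequences $x_0,\dots,x_s=\Phi x_0$ of special vertices with $x_0$ of a prescribed type and $\inv(x_{j-1},x_j)\le\mu_j$ in the dominance order. Let $X^\circ(\mu_1,\dots,\mu_s)$ be the open part where all these inequalities are equalities. We abbreviate $(r^m)$ to $r$. A parahoric subgroup of $J$ of maximal volume is called \emph{very special}.

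\begin{thm}[\cite{Zhu,Tak,Nie,ZZ,HZZ}]\label{hyp}
The space $X(\mu_1,\dots,\mu_s)$ is equidimensional of dimension $\half(\sum_j\|\mu_j\|-\delta)$, and $X^\circ(\mu_1,\dots,\mu_s)$ is dense in it. Its irreducible components have very special stabilizers and form $[\chi_{\mu_1}\cdots\chi_{\mu_s}]>0$ orbits under $J$.
\end{thm}

\begin{proof}
Let $E'/E$ be unramified of degree $s$. Our space is the part, with fixed level of $x_0$, of a closed basic affine Deligne--Lusztig variety for $\operatorname{Res}_{E'/E}\mathrm{GSp}_{2m}$. The defect is $\delta$. The dimension is given in \cite[\S3.1]{Zhu}, equidimensionality and density in \cite[Theorem 4.8]{Tak}, and the stabilizers in \cite[Theorem A]{HZZ}. By \cite{Nie,ZZ}, the number of orbits is the multiplicity of the best integral approximation of the Newton point. On $\mathrm{Spin}_{2m+1}$ this weight is $0$ or conjugate to $(\half,\dots,\half)$; cf.\ \cite[Lemma 4.2]{TXY}. These results are stated for the group of similitudes commuting with $\Phi$. The multiplier maps this group onto $E^\times$, and it maps the stabilizers onto $O_E^\times$ \cite[Lemmas 2.3 and 2.6]{TXY}. So the number of orbits does not change when we fix the level and pass to $J$.
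\end{proof}

\subsection{Polygons of edges}\label{ss:edges}
Suppose now that $\Phi$ has the parity of $n-1$. We put
\[
X=\{(z_i)_{i\in\Z}\text{ edges}\mid z_{i+f}=\Phi z_i,\ d(z_i,z_{i+1})\le e\}.
\]
Let $z_i^+$ be the endpoint of $z_i$ of type $(e-1)i$, and $z_i^-$ the other one. Then $\Phi z_i^\pm$ equals $z^\pm_{i+f}$ for odd $f$, and $z^\mp_{i+f}$ for even $f$.

Choose an apartment containing $z_i$ and $z_{i+1}$. The \emph{sign vector} $u\in\{0,\pm1\}^m$ of the side $[z_i,z_{i+1}]$ is defined as follows. If the $a$-th coordinate changes by less than $e$ along the side, then $u_a=0$. Otherwise $u_a=\pm1$ according as this coordinate leaves $z_i$ in the direction of $z_i^\pm$. In the latter case the first and the last integer that it meets differ by $e-1$, so it reaches $z_{i+1}$ from the side of $z_{i+1}^\pm$, with the same sign. The vector $u$ is well defined up to permutation.

Let $m_i^\pm$ be the number of entries $\pm1$ of $u$. Then $m^\pm_{i+f}=m_i^\pm$ for odd $f$, and $m^\pm_{i+f}=m_i^\mp$ for even $f$. By definition, $m_i^\mp$ is the number of entries $e+1$ in $\inv(z_i^\pm,z_{i+1}^\pm)$. Hence it is lower semicontinuous by \eqref{rank}, and
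\begin{equation}\label{short}
m_i^\mp=0\iff d(z_i^\pm,z_{i+1}^\pm)\le e-1 .
\end{equation}
The right-hand condition by itself implies $d(z_i,z_{i+1})\le e$.

\section{Moduli spaces and reduction to a local problem}

In this section we assume only condition (a) of Theorem \ref{main}. By \cite[Theorem 1.3]{TXY} there is a point of $\Mss$; let $(\mathbf A,\lambda,\iota)$ be the underlying abelian variety. Let $\mathcal N$ be the reduced scheme of principally polarized $p$-divisible groups with $O_B$-action and determinant condition, together with a $B$-linear quasi-isogeny to $\mathbf A[p^\infty]$ preserving the polarizations. It is closed in a Siegel Rapoport--Zink space, so its irreducible components are projective \cite[Proposition 2.32]{RZ}. We have $\mathcal N=\prod_{v\mid p}\mathcal N_v$.

\subsection{Dieudonn\'e modules}
Fix $v\mid p$ and take $E=F_v$ in Section \ref{sec:loc}.

\begin{prop}\label{dieu}
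The perfection of $\mathcal N_v$ is isomorphic to $X(e,\dots,e)$, with $f$ entries, if $v\nmid\Delta$, and to $X$ if $v\mid\Delta$. The group of self-quasi-isogenies acting on $\mathcal N_v$ is identified with $J$.
\end{prop}

\begin{proof}
We use Dieudonn\'e theory over perfect rings as in \cite[\S3.2]{Zhu}, and describe the isomorphism on points. Let $M$ be a Dieudonn\'e lattice in the $v$-part of the isocrystal of $\mathbf A$.

Suppose that $v\mid\Delta$. Write $O_{B_v}=O'[\Pi]$, where $O'$ is the unramified quadratic extension of $O_E$, $\Pi^2=-\pi$ and $\Pi c=\bar c\,\Pi$ for $c\in O'$. By (a) we may rescale $\gamma$ so that $\gamma\Pi^{-1}$ is a unit. It is fixed by $*$, so $\langle x,\gamma\Pi^{-1}y\rangle$ is again a perfect alternating form on $M$. Its adjoint involution is $b\mapsto\Pi\bar b\,\Pi^{-1}$, which fixes $O'$ pointwise and sends $\Pi$ to $-\Pi$. The eigenspaces of the maximal unramified subring of $O'$ therefore give an orthogonal decomposition $M=\bigoplus_{j\in\Z/2f}M^j$. Using a generator of the different, we regard each $M^j$ as a self-dual symplectic $O_L$-lattice of rank $2m$. The operators $\mathsf F$ and $\Pi$ have degrees $1$ and $f$, and they are similitudes with multipliers $p$ and $\pi$.

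Put $V=M^0[1/p]$ and $\Phi=\Pi^{-1}\mathsf F^f$; the multiplier of $\Phi$ has valuation $n-1$. The lattices $A_i=\mathsf F^iM^{-i}$ and $A_i'=\Pi\mathsf F^iM^{f-i}$ have levels $ei$ and $ei+1$. They satisfy $A_{i+f}=\Phi A_i'$ and $A'_{i+f}=\pi\Phi A_i$. Stability of $M$ under $\Pi$ says that $A_i'\subset A_i$, so that the two lattices span an edge $z_i$. Stability under $\mathsf F$ says that $A_{i+1}\subset A_i$ and $A'_{i+1}\subset A'_i$. By \eqref{ends} this is the condition $d(z_i,z_{i+1})\le e$.

Conversely, a point of $X$ gives a self-dual graded lattice stable under $\Pi$ and $\mathsf F$, hence by duality under $\mathsf V$. All graded pieces of $M/\mathsf VM$ have dimension $em$, which gives the determinant condition \cite[\S3.4]{TXY}.

If $v\nmid\Delta$, Morita equivalence \cite[\S2.3]{TXY} replaces $M$ by a sum of self-dual symplectic lattices $M^j$, $j\in\Z/f$. We take $\Phi=\mathsf F^f$ and $x_i=\mathsf F^iM^{-i}$, and argue in the same way.
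\end{proof}

\subsection{Uniformization and the mass}

\begin{prop}\label{global}
The irreducible components of $\Mss$ are partitioned into classes indexed by the tuples $([Z_v])_{v\mid p}$, where $[Z_v]$ is a $J$-orbit of irreducible components of $\mathcal N_v$. The members of a class have dimension $\sum_v\dim Z_v$. If every $Z_v$ has a very special stabilizer, then the class has exactly $C$ members.
\end{prop}

\begin{proof}
This is the argument of \cite[Theorem 6.30]{RZ} and \cite[\S4]{TXY}; we recall why it needs no condition on $p$. Let $I^1$ be the unitary group of $\operatorname{End}^0_B(\mathbf A)\simeq\operatorname{Mat}_m(D)$. Let $G'\subset\bfG(\A_f^p)$ be the subgroup of elements with unit multiplier. By \cite[Lemmas 2.3 and 2.6]{TXY} we have $G'=I^1(\A_f^p)\,\bfG(\widehat\Z^p)$. Consider the uniformization morphism
\[
\Theta:\mathcal N\times G'/\K^p\longrightarrow\Mss .
\]
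Over any algebraically closed field its non-empty fibers are the $I^1(\Q)$-orbits. It is also surjective. Indeed, by the Skolem--Noether theorem any supersingular point is $B$-linearly isogenous to $\mathbf A$. Its polarization then becomes $\lambda h$ with $h\in\operatorname{Mat}_m(D)$ Hermitian and totally positive. Such an $h$ is equivalent to $1$, because totally positive elements of $F$ are reduced norms from $D$.

Since the fibers are countable, $\Theta$ preserves dimensions. Applying the above to geometric generic points, we see that the components of $\Mss$ correspond to the $I^1(\Q)$-orbits of components of the source. This gives the partition. As $N\ge3$, the group $I^1(\Q)$ acts freely on these components. So the size of a class is $[\bfG(\widehat\Z):\K]$ times the mass of $I^1$ with respect to the stabilizers of the $Z_v$ at $p$ and the stabilizer of the self-dual lattice away from $p$. When the stabilizers at $p$ are very special, this product is $C$, by \cite[Proposition 4.7, Lemma 4.8 and \S4.3]{TXY}.
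\end{proof}

\section{Families of irreducible components}\label{sec:fam}

From now on we study the space $X$ of Section \ref{ss:edges}.

\subsection{Polygons with a sign on every side}
An \emph{orientation} is a sequence of signs $\epsilon=(\epsilon_i)_{i\in\Z}$ with $\epsilon_{i+f}=(-1)^{f-1}\epsilon_i$. Put $S(\epsilon)=\{i\in\Z/f\mid\epsilon_{i-1}=\epsilon_i\}$. The map $\epsilon\mapsto S(\epsilon)$ is two-to-one onto the subsets of $\Z/f$ of odd cardinality. Let
\[
X_\epsilon=\{m_i^{-\epsilon_i}=0\text{ for all }i\}\ \supset\ U_\epsilon=\{m_i^{\epsilon_i}=m\text{ for all }i\}.
\]
The $X_\epsilon$ are closed in $X$. The $U_\epsilon$ are open in $X$ and mutually disjoint.

\begin{prop}\label{eps}
Let $s=|S(\epsilon)|$, and let $l_1,\dots,l_s$ be the gaps between consecutive elements of $S(\epsilon)$.

{\rm(1)} $X_\epsilon$ is equidimensional of dimension $\partial(n+s)$, and its components have very special stabilizers.

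{\rm(2)} The components of $X$ meeting $U_\epsilon$ are components of $X_\epsilon$. They form $[\chi_{l_1e-1}\cdots\chi_{l_se-1}]>0$ orbits.
\end{prop}

\begin{proof}
(1) By \eqref{short}, the endpoints $z_i^{\epsilon_{i-1}}$, $z_i^{\epsilon_i}$ form a polygon of special vertices with $f$ sides of length at most $e-1$ and $f-s$ sides of length $1$. For $i\in S(\epsilon)$ the other endpoint of $z_i$ is unconstrained. So $X_\epsilon$ is an $\LG^s$-bundle over a space as in Theorem \ref{hyp}, of dimension $\partial(n-s)$.

(2) The first assertion holds because $U_\epsilon$ is open in $X$. On $U_\epsilon$ the side $[z_i,z_{i+1}]$ has length $e$, begins with the half-edge $[z_i,z_i^{\epsilon_i}]$ and ends with $[z_{i+1}^{\epsilon_i},z_{i+1}]$. For $i\notin S(\epsilon)$ the two sides at $z_i$ therefore form a geodesic. If $i$ and $i'=i+l$ are consecutive in $S(\epsilon)$, then $z_i^{\epsilon_i}$ and $z_{i'}^{\epsilon_{i'}}$ have relative position $le-1$, and they determine the edges between them. Conversely, given these vertices, the condition on each free half-edge is that it continue the adjacent geodesics. This is a non-empty open condition. Thus $U_\epsilon$ is dense and open in an $\LG^s$-bundle over $X^\circ(l_1e-1,\dots,l_se-1)$, and Theorem \ref{hyp} applies.
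\end{proof}

\subsection{Polygons with one exceptional side}
Let $f$ be even. For $i\in\Z/2f$ consider the locally closed subset
\[
W_i=\{m_i^->0,\ \text{ and }m_j^-=0\text{ for }i-f<j<i\}\subset X .
\]

\begin{prop}\label{wall}
The space $W_i$ has dimension $\partial(n+f-1)$. Its components of this dimension have very special stabilizers and form $\sum_{k=1}^mk\,[\chi_{e-1}^{f-1}\chi_{e,k}]$ orbits.
\end{prop}

\begin{proof}
We write the proof for $i=0$. The vertices $z^+_{1-f},\dots,z_0^+,z_1^-=\Phi z^+_{1-f}$ form a point of $X(e-1,\dots,e-1,e)$. The $f-2$ vertices $z_j^-$ with $1-f<j<0$ are unconstrained. By \eqref{ends} it remains to choose $z_0^-$ and $z_1^+$ with $d(z_0^-,z_1^+)\le e$ and $m_0^->0$.

Represent $z_0^+$ and $z_1^-$ by lattices $A\supset A'$ whose levels differ by $e$, and suppose that $\mu=\inv(A,A')$ has exactly $k$ entries $e$. The map $\varphi:A'/\pi A'\to A/\pi A$ has rank $k$ and isotropic image. Its kernel is $K^\perp$ for an isotropic subspace $K$ of dimension $k$. The vertices $z_0^-$, $z_1^+$ correspond to Lagrangians $\Lambda$, $\Lambda'$ with $\varphi(\Lambda')\subset\Lambda$. By \eqref{rank}, we have $m_0^-=\dim\varphi(\Lambda')$.

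Fix $j=m_0^-$ with $1\le j\le k$. The $\Lambda'$ with $\dim(\Lambda'\cap K)=k-j$ form an irreducible variety of dimension $j(k-j)+\rho_{m-k+j}$. For each of them, $\Lambda$ varies in a Lagrangian Grassmannian of dimension $\rho_{m-j}$. The total is
\[
j(k-j)+\rho_{m-k+j}+\rho_{m-j}=\rho+\rho_{m-k}.
\]
So the stratum of $W_0$ with given $(\mu,j)$ is a bundle with irreducible fibers over the $\mu$-stratum of the base. By Theorem \ref{hyp} it has dimension
\[
\half\bigl((f-1)(e-1)\rho+\|\mu\|-\delta\bigr)+(f-1)\rho+\rho_{m-k}.
\]
We have $\|\mu\|\le e\rho-2\rho_{m-k}$, with equality only for $\mu=(e^k,(e-2)^{m-k})$. In that case the dimension is $\partial(n+f-1)$. Theorem \ref{hyp} now gives the result, since there are $k$ values of $j$.
\end{proof}

\begin{eg}\label{extra}
Let $m=f=2$. Then $\Phi$ fixes the non-special vertex $y=(1,0)\in\cA$. Let $z_0$ be any edge with $d(y,z_0)=\half$. Let $z_1$ be any edge in the orbit of $y+(e-\half,e-\half)$ under the stabilizer of $y$ in $\Sp(V)$. Counting walls, we find that these edges move in dimensions $2$ and $3e-1$. They define a point of $X$ by the triangle inequality. We obtain a closed irreducible subset $Z_y\subset X$ of dimension $3e+1=\partial(n+1)$.

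Generically every side passes through $y$, so that $m_i^+=m_i^-=1$ for all $i$. In particular the generic point of $Z_y$ determines $y$ and lies in no $W_i$. The stabilizer of $Z_y$ in $J$ is that of $y$. Its reductive quotient is $\mathrm{SL}_2$ over the quadratic extension of the residue field, so it is very special \cite[Lemma 4.8]{TXY}.
\end{eg}

\subsection{Proof of Theorem \ref{rankone}}
Let $m=1$. Condition (a) holds automatically. By Theorem \ref{hyp} and Propositions \ref{dieu} and \ref{global}, it suffices to find the components of $X$. Now $\cB$ is a tree, and $X=\bigcup_\epsilon X_\epsilon$ because $m_i^+m_i^-=0$. In particular all stabilizers are very special. For $f=1$, Proposition \ref{eps} and its proof show that $U_\epsilon$ is dense in $X_\epsilon$, and the formula follows. So let $f\ge2$.

Call $i$ \emph{short} for an irreducible $Z\subset X$ if $d(z_i,z_{i+1})<e$ on $Z$. The condition $Z\subset X_\epsilon$ prescribes $\epsilon_i$ for the indices that are not short, and leaves the others free. Changing $\epsilon_i$ changes the membership of both $i$ and $i+1$ in $S(\epsilon)$.

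Let $Z$ be a component of $X$. Two consecutive indices $i-1$, $i$ cannot both be short. Otherwise we could rotate $z_i$ about either endpoint without leaving $X$, hence without leaving $Z$, and one of these rotations would increase $d(z_{i-1},z_i)$ beyond its generic value. Moreover, $Z$ is a component of every $X_\epsilon$ containing it. By Proposition \ref{eps}(1), $|S(\epsilon)|$ is the same for all of them. So for each short $i$ exactly one of $i$, $i+1$ lies in $S(\epsilon)$. Hence there is a unique $\epsilon$ with $Z\subset X_\epsilon$ such that all short indices lie in $S(\epsilon)$.

Conversely, let $Z$ be a component of $X_\epsilon$ whose short indices lie in $S(\epsilon)$. If $i$ and $i+1$ both lie in $S(\epsilon)$, then $i$ is not short. Indeed, generically $d(z_i^{\epsilon_i},z_{i+1}^{\epsilon_i})=e-1$, and the other two endpoints are free. So the sets $\{i,i+1\}$ with $i$ short are disjoint, and each meets $S(\epsilon)$ once. Therefore all $X_{\epsilon'}$ containing $Z$ have the same dimension, and $Z$ is a component of $X$.

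Thus the components of $X$ correspond to those of the disjoint union of the spaces
\[
X_\epsilon'=\{z\in X_\epsilon\mid d(z_i,z_{i+1})=e\text{ for all }i\notin S(\epsilon)\}.
\]
Let $i$ and $i'=i+1+j$ be consecutive in $S(\epsilon)$. On $X'_\epsilon$ we have $d(z_i^{\epsilon_i},z_{i+1}^{\epsilon_i})\le e-1$. The edges $z_{i+1},\dots,z_{i'}$ lie in this order on a geodesic starting at $z_{i+1}^{\epsilon_i}$, and $d(z_{i+1}^{\epsilon_i},z_{i'}^{\epsilon_{i'}})=je$. As in Proposition \ref{eps}(2), it follows that $X'_\epsilon$ is dense and open in a $(\mathbb P^1)^s$-bundle over
\[
X(e-1,\,j_1e,\,\dots,\,e-1,\,j_se),\qquad j_k=l_k-1 .
\]
So it has $[\chi_{e-1}^s\chi_{j_1e}\cdots\chi_{j_se}]$ orbits of components, of dimension $\lfloor(n+s)/2\rfloor$. Finally, an $s$-element subset of $\Z/f$ with a marked element is the same as an element of $\Z/f$ together with a tuple $(j_1,\dots,j_s)$ of sum $f-s$. Each subset comes from two orientations, which gives the factor $2f/s$. \qed

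\section{An upper bound for the dimension}

\subsection{Retractions}
Let $\mathfrak c$ be a $\tau$-stable alcove of $\cA$. It lies in the strips $0<\alpha<1$ for $\alpha\in\Sigma_0$. Let $\mathfrak c$ move inside these strips so that all roots in $\Sigma^+\smallsetminus\Sigma_0$ tend to $-\infty$. On each bounded subset of $\cB$, the retractions onto $\cA$ centered at $\mathfrak c$ eventually agree \cite[\S11.2]{GHKR}; this is a consequence of the Iwasawa decomposition. Let $\br:\cB\to\cA$ be their limit. Then $\br\Phi=\tau\br$. For $\alpha\in\Sigma^+$ put
\[
h_\alpha=|\alpha-\half|\ \text{ if }\alpha\in\Sigma_0,\qquad h_\alpha=\alpha\ \text{ otherwise}.
\]
Thus $h_\alpha$ increases as one moves away from $\mathfrak c$. The map $\tau$ permutes the $h_\alpha$ up to additive constants.

A \emph{path} is a continuous piecewise linear map $\xi:\R\to\cA$ with $\xi(t+f)=\tau\xi(t)$. Let $\varepsilon^-_\alpha(t)$ and $\varepsilon^+_\alpha(t)$ in $\{0,\pm1\}$ be the signs of the left and right derivatives of $h_\alpha\circ\xi$. We call $\alpha$ \emph{integral at $t$} if $\alpha(\xi(t))\in\Z$. The number of outward departures from walls is
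\[
\dep(\xi)=\#\{(t,\alpha)\mid 0\le t<f,\ \alpha\text{ integral at }t,\ \varepsilon_\alpha^+(t)=1\}.
\]
As many walls separate $\mathfrak c$ from $\xi(0)$ as from $\xi(f)$. Hence
\begin{equation}\label{arr}
\dep(\xi)=\#\{(t,\alpha)\mid 0\le t<f,\ \alpha\text{ integral at }t,\ \varepsilon_\alpha^-(t)=-1\}.
\end{equation}
We say that $\xi$ \emph{carries} a closed irreducible subset $Z\subset X$ if, for a dense set of points $(z_i)\in Z$, there is a continuous $\tilde\xi:\R\to\cB$ with
\[
\br\tilde\xi=\xi,\qquad \tilde\xi(t+f)=\Phi\tilde\xi(t),\qquad \tilde\xi(i)=z_i .
\]

\begin{lemma}\label{cell}
If $\xi$ carries $Z$, then $\dim Z\le\dep(\xi)$. Any two $Z$ that are carried by $\xi$ and have dimension $\dep(\xi)$ are conjugate under $J$.
\end{lemma}

\begin{proof}
The subsets $Z$ are quasi-compact, so their lifts $\tilde\xi|_{[0,f]}$ stay in a bounded set. We may therefore replace $\br$ by the retraction centered at a distant $\mathfrak c$. Its fibers are the orbits of the Iwahori subgroup of $\mathfrak c$ in $\Sp(V)$. This group acts on the facets involved through a connected finite-dimensional quotient $\cI$, on which $\Phi$ induces a Frobenius map.

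A lift of $\xi|_{[0,f]}$ is a sequence of incident facets lifting those traversed by $\xi$. Passing to a face involves no choice. When $\xi$ passes from a facet to a larger one, the choices form a Schubert cell. Its dimension is the number of walls that contain the first facet and separate the second from $\mathfrak c$. So the lifts starting at $\xi(0)$ form an irreducible variety $\mathcal L$ of dimension $\dep(\xi)$. Put
\[
\mathcal R=\{(h,l)\in\cI\times\mathcal L\mid l(f)=h\,\xi(f)\}.
\]
This is a torsor over $\mathcal L$ under the stabilizer of $\xi(f)$ in $\cI$, which is connected. Thus $\mathcal R$ is irreducible.

Let $\mathcal R'$ be its pull-back along the Lang map $h\mapsto h^{-1}\Phi h\Phi^{-1}$. It is a torsor over $\mathcal R$ under the finite group $\cI^\Phi$, which therefore permutes its components transitively. The map $(h,l)\mapsto hl$ makes $\mathcal R'$ a torsor, under the stabilizer of $\xi(0)$, over the space $Y_\xi$ of all lifts with $\tilde\xi(f)=\Phi\tilde\xi(0)$. The two stabilizers have the same dimension, because $\xi(f)=\Phi\xi(0)$. So $Y_\xi$ has pure dimension $\dep(\xi)$. By Lang's theorem $\cI^\Phi$ lifts to $J$, so the components of $Y_\xi$ are $J$-conjugate. The lemma follows, since $Z$ lies in the closure of the image of one of them.
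\end{proof}

\subsection{The cost of a component}
For $u,u'\in\{0,\pm1\}^m$ put $u_{ab}=\sgn(u_a+u_b)$ and
\[
c(u,u')=\sum_{a\le b}\bigl(1-\half|u_{ab}+u'_{ab}|\bigr).
\]

\begin{prop}\label{key}
Let $Z\subset X$ be closed and irreducible, with generic invariants $m_i^\pm$. There are vectors $u^i\in\{0,\pm1\}^m$, $i\in\Z$, such that $u^i$ has $m_i^\pm$ entries $\pm1$, the numbers $c(u^i,u^{i+1})$ have period $f$, and
\[
2\dim Z\le(n+f)\rho-\delta-T,\qquad\text{where }T=\sum_{i=0}^{f-1}c(u^i,u^{i+1}).
\]
\end{prop}

\begin{proof}
Join consecutive $z_i$ by geodesics and apply $\br$. Only finitely many paths arise from the points of $Z$, so one of them, say $\xi$, arises from a dense subset. By Lemma \ref{cell} it suffices to bound $\dep(\xi)$. Sums over $t$ below are over $[0,f)$ and have finitely many non-zero terms. We write $w^-$ and $w^+$ for the left and right velocities of $\xi$ at $t$.

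\smallskip\noindent\emph{Step 1: a formula for $\dep(\xi)$.} By \eqref{arr},
\[
2\dep(\xi)=\sum_t\ \sum_{\alpha\text{ integral at }t}\Bigl(\half\bigl(|\varepsilon^+_\alpha|+|\varepsilon_\alpha^-|\bigr)+\half\bigl(\varepsilon_\alpha^+-\varepsilon_\alpha^-\bigr)\Bigr).
\]
The first summand counts the walls met transversally by the sides, with weight $\half$ at their ends. This count is unchanged by $\br$. It equals $\sum_i\|z_{i+1}-z_i\|$, because roots take values in $\half\Z$ at the $z_i$. The sum of $\varepsilon^+_\alpha-\varepsilon^-_\alpha$ over all $t$ and all $\alpha\in\Sigma^+$ telescopes to zero. So we may trade the second summand for a sum over the non-integral roots.

Let $R_t=\{\alpha\in\Sigma_0\mid\alpha(\xi(t))=\half\}$. Let $\psi_0(t)$ be the sum of $\half(\varepsilon^-_\alpha-\varepsilon_\alpha^+)$ over $R_t$, and let $\psi(t)$ be the same sum over the other non-integral roots. Then
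\begin{equation}\label{formula}
2\dep(\xi)=\sum_{i=0}^{f-1}\|z_{i+1}-z_i\|+\sum_t\psi(t)+\sum_t\psi_0(t).
\end{equation}

Call $\alpha\in\Sigma_0$ \emph{rigid} if $\alpha\circ\xi$ is identically $\half$, and let $\delta'$ be the number of rigid roots. If $\alpha\in\Sigma_0$ is not rigid, then $h_\alpha\circ\xi$ reaches $0$ and leaves $0$ in each period, since $\alpha\circ\tau=1-\alpha$. For $\alpha\in R_t$ we always have $\varepsilon_\alpha^-\le0\le\varepsilon_\alpha^+$. Therefore
\begin{equation}\label{step1}
\sum_t\psi_0(t)\le-(\delta-\delta').
\end{equation}

\smallskip\noindent\emph{Step 2: $\psi(t)\le0$ for $t\notin\Z$.} For $\alpha\notin R_t$ let $\dot\alpha=\pm\alpha$ be the differential of $h_\alpha$ at $\xi(t)$. Since $\Sigma_0$ consists of orthogonal simple roots, the $\dot\alpha$ together with any choice of signs for the roots in $R_t$ form a positive system. For a positive system put $\ell(w)=\sum_{\beta>0}\sgn\beta(w)$. We recall that
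\begin{equation}\label{bruhat}
\beta>0,\ \beta(w)<0\quad\Longrightarrow\quad\ell(s_\beta w)\ge\ell(w)+2 .
\end{equation}

Move a geodesic lift by the Iwahori subgroup so that its backward germ at time $t$ is the germ $-w^-$ at $\xi(t)$. Its forward germ is opposite to this one. So, in a flag variety of the reductive quotient at $\xi(t)$, the Schubert cell of $w^+$ meets the open cell centered at $w^-$. A cocharacter contracts the latter cell to $w^-$. Hence $w^-\le w^+$ in the Bruhat order attached to the integral roots. By the chain property \cite[Theorem 2.5.5]{BB} there is a sequence $w^-=w_0,\dots,w_r=w^+$ with $w_{j+1}=s_{\beta_j}w_j$, where $\beta_j$ is one of the integral $\dot\alpha$, $\beta_j(w_j)<0$, and the part of $\ell$ coming from the integral roots increases by exactly $2$.

Let $\ell'(w)$ be the sum of $\sgn\dot\alpha(w)$ over the non-integral $\alpha\notin R_t$. Applying \eqref{bruhat} for every choice of signs on $R_t$, we get
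\begin{equation}\label{fold}
\ell'(w_{j+1})-\ell'(w_j)\ge\sum_{\alpha\in R_t}\bigl|\sgn\alpha(w_{j+1})-\sgn\alpha(w_j)\bigr|\ge0 .
\end{equation}
Thus $\psi(t)=\half(\ell'(w^-)-\ell'(w^+))\le0$.

\smallskip\noindent\emph{Step 3: the corners.} Let $t=i\in\Z$ and $\theta=\br(z_i^+)-\br(z_i^-)\in\{\pm1\}^m$. The non-integral roots at $i$ are, up to sign, the $\rho$ roots $\beta_{ab}=\half(\theta_ax_a+\theta_bx_b)$, $a\le b$. Hence
\begin{equation}\label{abs}
\psi(i)\le\sum_{a\le b}\half\bigl|\sgn\beta_{ab}(-w^-)+\sgn\beta_{ab}(w^+)\bigr| .
\end{equation}
In the vectors $(-\theta_aw_a^-/e)_a$ and $(\theta_aw_a^+/e)_a$ replace all entries of absolute value less than $1$ by $0$, and call the results $u$ and $u'$. On an alcove containing $z_i$ and the germ of a side, $\br$ is given by an element of the affine Weyl group. So $u$ and $u'$ are sign vectors of $[z_{i-1},z_i]$ and $[z_i,z_{i+1}]$. Renumbering the coordinates successively, we choose the $u^i$ so that $(u^{i-1},u^i)$ is a simultaneous permutation of $(u,u')$ for every $i\in\Z$. The periodicity of $\xi$ gives that of $c(u^{i-1},u^i)$.

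We have $\sgn\beta_{ab}(w^+)=u'_{ab}$ unless $u'_a=u'_b=0$, and likewise for $-w^-$ and $u$. Let $k_i$ be the number of zero entries of $u^i$. Allowing an error of $\half$ for each exceptional pair, we obtain
\begin{equation}\label{corner}
\psi(i)\le\rho-c(u^{i-1},u^i)+\half\rho_{k_{i-1}}+\half\rho_{k_i}.
\end{equation}
On the other hand $\|z_{i+1}-z_i\|\le e\rho-\rho_{k_i}$. Inserting these bounds, Step 2 and \eqref{step1} into \eqref{formula} gives
\[
2\dep(\xi)\le(n+f)\rho-T-(\delta-\delta').
\]

\smallskip\noindent\emph{Step 4: each rigid root improves this bound by $1$.} A rigid root is $\alpha=\half(x_a-x_{a+1})$, or $\alpha=x_a$ with $a=m$. In both cases the coordinate $\xi_a$ has period $f$. If it is constant, then the pair $(a,a)$ contributes $0$ to \eqref{abs} and was allowed $1$ in \eqref{corner}.

Otherwise $\alpha=\half(x_a-x_{a+1})$, and there is a time $t$ with $w^-_a<0\le w_a^+$. If $t\in\Z$, then the root $x_a$ contributes at most $-\half$ to $\psi(t)$, and in \eqref{abs} this term was replaced by its absolute value. If $t\notin\Z$, consider the chain in Step 2. Note that $\alpha\in R_t$ and $\alpha(w^\pm)=0$. If $\alpha(w_j)\ne0$ for some $j$, then $\alpha$ contributes at least $2$ in total to the middle terms of \eqref{fold}. If not, some reflection in the chain changes the $a$-th coordinate and preserves $\alpha=0$. It must be the reflection in $\half(x_a+x_{a+1})$. It acts on $w_j$ as the product of the reflections in $x_a$ and $x_{a+1}$, so it increases $\ell$ by at least $4$, by \eqref{bruhat}. It fixes all roots in $R_t$, so it increases $\ell'$ by at least $2$, while the middle term of \eqref{fold} is zero. In both cases $\psi(t)$ drops by $1$.

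Different rigid roots use different terms of our estimates, so the improvements add up.
\end{proof}

\subsection{Antiperiodic sequences of sign vectors}
Let $P^+(u)$, $P^0(u)$, $P^-(u)$ be the numbers of pairs with $u_{ab}=1$, $0$, $-1$. Put
\[
\cE(u,w)=c(u,w)-\half\sum_{a\le b}(u_{ab}-w_{ab}).
\]
A pair contributes $0$ to $\cE(u,w)$ if $u_{ab}=1$ or $w_{ab}=-1$. It contributes $2$ if $(u_{ab},w_{ab})=(-1,1)$, and $1$ in the three remaining cases. From this list one sees that $\cE$ satisfies the triangle inequality, that $\cE(u,w)=\cE(-w,-u)$, and that
\begin{equation}\label{easy}
\cE(u,w)\ge P^0(u)+P^-(u)-P^-(w).
\end{equation}
Also, $\cE(u,w)>0$ whenever $u$ has an entry $-1$ and $w$ has an entry $1$.

\begin{lemma}\label{ineq}
If $\sum_aw_a\ge0$, then $\cE(u,w)\ge P^-(u)$. If $\sum_au_a\le0$, then $\cE(u,w)\ge P^+(w)$.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first assertion. Let $G_{ab}=G_{ba}$ be the contribution of a pair to $\cE(u,w)-P^-(u)$. It equals $w_{ab}$ if $u_{ab}=-1$. It equals $1$ if $u_{ab}=0$ and $w_{ab}\ge0$, and it vanishes otherwise.

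If $(u_a,w_a)=(-1,0)$, then $G_{ab}\ge w_b$ for all $b$. So the pairs containing $a$ have a non-negative total, and we may delete $a$. Assume that no such index remains, and put
\[
K=\{a\mid u_a=w_a=-1\},\qquad Q=\{a\mid u_a\le0\le w_a\},\qquad k=|K|,\quad q=|Q|.
\]
Pairs inside $Q$ contribute $1$, pairs inside $K$ contribute $-1$, and pairs not meeting $K$ contribute at least $0$. For $a\in K$ we have
\[
\sum_bG_{ab}=\#\{w_b=1\}-\#\{u_b\le0\}\ge\#\{w_b=-1\}-\#\{u_b\le0\}\ge-q .
\]
Summing over $a\in K$ counts $\binom k2$ pairs inside $K$ twice. So the total is at least
\[
\rho_q-kq+\tbinom k2=\half(q-k)(q-k+1)\ge0 .\qedhere
\]
\end{proof}

\begin{prop}\label{comb}
Let $f\ge4$ be even, and let $Z$ and $T$ be as in Proposition \ref{key}. Then $T\ge\rho$. If $T=\rho$, then the generic point of $Z$ lies in some $W_i$.
\end{prop}

\begin{proof}
The vector $u^{i+f}$ is a permutation of $-u^i$. Writing $\cE_i=\cE(u^i,u^{i+1})$, we therefore have
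\begin{equation}\label{tele}
T=P^+(u^0)-P^-(u^0)+\cE_0+\dots+\cE_{f-1},
\end{equation}
and the same holds after any shift of the indices. Shift them so that $\sum_au^2_a\ge0\ge\sum_au_a^3$. By \eqref{easy}, Lemma \ref{ineq} and the triangle inequality,
\begin{gather*}
\cE_0\ge P^0(u^0)+P^-(u^0)-P^-(u^1),\qquad \cE_1\ge P^-(u^1),\\
\cE_3+\dots+\cE_{f-1}\ge\cE(u^3,u^f)\ge P^+(u^f)=P^-(u^0).
\end{gather*}
Adding these gives $T\ge\rho+\cE_2\ge\rho$.

Suppose that $T=\rho$. We first show that some $u^j$ equals $\pm(1,\dots,1)$. Since $\cE_2=0$, either $u^2$ has no entry $-1$ or $u^3$ has no entry $1$. By the symmetry $u^i\mapsto-u^{5-i}$ we may assume the former. Then \eqref{easy} gives $\cE_1\ge P^0(u^1)+P^-(u^1)$. But $\cE_1=P^-(u^1)$, so $P^0(u^1)=0$. This means that $u^1=\pm(1,\dots,1)$.

Now shift the indices so that $u^0=(1,\dots,1)$. By \eqref{tele}, $\cE_j=0$ for $0\le j<f$. If such a $u^j$ has an entry $-1$, then $u^{j+1}$ has an entry $-1$ in the same place and has no entry $1$. Let $i$ be the least positive index with $m_i^->0$; then $i\le f$. We get $m_j^+=0$ for $i<j\le f$, that is, $m_j^-=0$ for $i-f<j\le0$. For $0<j<i$ the same holds by the choice of $i$.
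\end{proof}

\section{Irreducible components of top dimension}

\begin{thm}\label{local}
Assume that $f\ne2$ or $e=1$, and let $(s,\kappa)$ be the numbers attached in Theorem \ref{main} to a place dividing $\Delta$. Then $\dim X=\partial(n+s)$. The components of this dimension have very special stabilizers and form $\kappa$ orbits under $J$. If $m\ge2$, then $X$ is not equidimensional.
\end{thm}

\begin{proof}
Let $f$ be odd. Proposition \ref{key} gives $\dim Z\le\partial(n+f)$ for every component $Z$. Equality forces $T=0$, so that the $u^i$ all equal $(1,\dots,1)$ or all equal $-(1,\dots,1)$. Then $Z$ meets $U_\epsilon$ for one of the two constant orientations. Proposition \ref{eps} gives the dimension, the stabilizers and $2[\chi_{e-1}^f]$ orbits.

Let $f$ be even. We first check that an irreducible closed $Z$ of dimension $\partial(n+f-1)$ has its generic point in at most one $W_i$. By definition, $W_i\cap W_{i'}=\emptyset$ unless $i\equiv i'\pmod f$. If the generic point lies in $W_i\cap W_{i+f}$, then $u^{i+1}=0$ and $u^i$ has entries of both signs. Since $c(u,u')\ge\half(P^0(u)+P^0(u'))$, this gives $T\ge P^0(u^i)+P^0(u^{i+1})>\rho$, contrary to Proposition \ref{key}.

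So Proposition \ref{wall} provides $2f\sum_kk[\chi_{e-1}^{f-1}\chi_{e,k}]$ distinct orbits of such $Z$, with very special stabilizers. For $(m,e,f)=(2,1,2)$, Example \ref{extra} provides one more. It remains to see that $X$ has no other component of dimension at least $\partial(n+f-1)$. For $f\ge4$ this follows from Propositions \ref{key} and \ref{comb}. For $(e,f)=(1,2)$ it follows from Proposition \ref{quad}.

Finally let $m\ge2$. The pair $(V,\Phi)$ is an orthogonal sum of $m$ planes, so a product of $m$ trees embeds $\Phi$-equivariantly in $\cB$. Fix an orientation $\epsilon$. By Proposition \ref{eps}(2) in rank one, we can choose a point of $U_\epsilon$ in the first tree and points of $U_{-\epsilon}$ in the others. Their product $z\in X$ has $m_j^\pm>0$ for all $j$. On each top-dimensional component other than those of Example \ref{extra}, one of the $m_j^\pm$ vanishes identically. So $z$ lies on none of them. If $(m,e,f)=(2,1,2)$, the only point at distance $\half$ from both $z_0$ and $z_1$ is the midpoint of $[z_0,z_1]$. It is a product of vertices of the trees, and $\Phi$ fixes no vertex of these trees. So $z$ lies on no translate of $Z_y$ either.
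\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
For $m=1$ both assertions follow from Theorem \ref{rankone}. For $m\ge2$, Propositions \ref{dieu} and \ref{global} reduce them to the individual places. There they follow from Theorem \ref{hyp} if $v\nmid\Delta$, and from Theorem \ref{local} if $v\mid\Delta$.
\end{proof}

\begin{remark}\label{sharp}
For $m=f=2$, the formula for even $f$ undercounts the orbits for every $e$. Indeed $T\ge2$: this follows from \eqref{tele} if some $u^j$ is $\pm(1,1)$, and from $T\ge P^0(u^0)+P^0(u^1)$ otherwise. So Proposition \ref{key} gives $\dim X\le3e+1=\partial(n+1)$. The families of Proposition \ref{wall} are therefore top-dimensional components, distinct as shown above, and Example \ref{extra} gives a further one.
\end{remark}

\begin{remark}
For $e=f=1$ the top-dimensional components are Lagrangian Grassmannians: one endpoint of $z_0$ is fixed by $\Phi$ and the other is arbitrary. They have the dimension of the whole special fiber, a phenomenon studied in general in \cite{GHR}. For $m=2$ they are threefolds. They do not appear in the description of the Siegel parahoric level in the introduction of the arXiv version of \cite{Wa2}, which lists only surfaces.
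\end{remark}

\appendix
\section{The unramified quadratic case}

\begin{prop}\label{quad}
Let $(e,f)=(1,2)$. Then $\dim X\le\partial(3)$. There are at most $4m$ orbits of components of dimension $\partial(3)$ if $m\neq2$, and at most $9$ if $m=2$.
\end{prop}

\begin{proof}
Here $\Phi$ is odd. In an apartment, the unit cubes centered at $z_i$ and $z_{i+1}$ share a vertex. We join $z_i$ to $z_{i+1}$ through such a vertex and apply $\br$. Each of the two segments lies in a closed facet. So every component is carried by a path $\xi$ that is linear on each \emph{half-step} between $t\in\Z$ and $t'=t\pm\half$, with $\xi(t')\in\Z^m$, and whose coordinates all change by $\pm\half$ on each half-step. Put $\eta_a=(-1)^{\lfloor\xi_a\rfloor}$, a function on $\half\Z$.

Fix a half-step and a pair $(a,b)$. Exactly one positive root $\alpha$ involving precisely $x_a$ and $x_b$ is non-constant on it, and $\alpha$ is integral at exactly one end. We count a \emph{loss} if $h_\alpha$ is larger at that end. If $\alpha\notin\Sigma_0$, there is a loss if and only if $\eta_a(t)\ne\eta_b(t')$. Indeed, $\alpha$ is integral at $t'$ exactly when $\eta_a(t')=\eta_b(t')$, and it is larger at $t'$ exactly when $\eta_a(t)\neq\eta_a(t')$. If $\alpha\in\Sigma_0$, there is a loss whenever $\alpha=\half$ at one end. By \eqref{arr},
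\[
2\dep(\xi)=4\rho-\#\{\text{losses on }[-\half,\tfrac32]\}.
\]
We show that there are at least $\rho+\delta$ losses, and we classify the cases of equality. The supports of the roots in $\Sigma_0$ divide $\{1,\dots,m\}$ into consecutive blocks $Q_1,\dots,Q_\delta$. Let $H_k$ be the average of $\eta_a$ over $a\in Q_k$. It suffices to find one loss per pair and one more per block.

\smallskip\noindent\emph{Pairs inside a block $Q_k=\{a,a+1\}$.} Let $\alpha=\half(x_a-x_{a+1})$ and $y=\xi_a$. Then $y$ has period $4$, $\xi_{a+1}(t)=y(t+2)-1$, and $H_k(t+2)=-H_k(t)$. The losses of the two diagonal pairs are the jumps of $\lfloor y\rfloor$ in a period of length $4$. The map $(x_a,x_{a+1})\mapsto(x_{a+1}+2,x_a)$ lies in the affine Weyl group, commutes with $\tau$ and preserves $h_\alpha$. By Lang's theorem it lifts to an element of $J$, which commutes with $\br$. It replaces $y(t)$ by $y(t+2)+1$. So within a $J$-orbit we may assume that $\min\lfloor y\rfloor=0$.

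If $\alpha$ is rigid, then $H_k=0$. Each half-step gives a loss either for $(a,a+1)$ or for both diagonal pairs. So there are at least $4$ losses, with equality only for the single $y$ with $\lfloor y\rfloor=0$.

If $\alpha$ is not rigid, then $\lfloor y\rfloor$ is not constant, which gives two losses. Two more occur when $\alpha$ reaches and leaves $\half$. Suppose that there are exactly $4$. Then $\lfloor y\rfloor\in\{0,1\}$, so $2\alpha\circ\xi-1=-H_k$ on $\half\Z$, and the zeros of $H_k$ form one interval modulo $2$. This interval contains no half-step. On such a half-step either $(a,a+1)$ would give a third loss, or both jumps of $\lfloor y\rfloor$ would occur, which would force $H_k=0$. So there is a unique $T_k\in\half\Z/4\Z$ with $H_k(T_k)=0$ and $H_k=1$ on $(T_k-2,T_k)$. It determines $y$, since $\lfloor y\rfloor$ can rise only on reaching an integer and fall only on leaving one.

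\smallskip\noindent\emph{The block $Q_\delta=\{m\}$ for odd $m$.} The coordinate $\xi_m$ passes through $\half$, which gives two losses. If there are no others, it does so once in each period. Then $\xi_m$ is determined by the time $T_\delta\in\Z/4\Z$ at which it crosses $\half$ upwards, and $H_\delta=1$ at the points of $\half+\Z$ in $(T_\delta-2,T_\delta)$.

\smallskip\noindent\emph{Pairs between blocks $Q_k$ and $Q_l$, $k<l$.} As $H_l(\tfrac32)=-H_l(-\half)$, these give $\half|Q_k||Q_l|(4-\Omega)$ losses, where
\[
\Omega=H_k(0)\bigl(H_l(\half)+H_l(-\half)\bigr)+H_k(1)\bigl(H_l(\half)-H_l(-\half)\bigr)\le2 .
\]
So there are at least $|Q_k||Q_l|$ of them. This completes the proof that $\dep(\xi)\le\half(3\rho-\delta)=\partial(3)$.

Suppose that equality holds. Then $\Omega=2$ for all $k<l$. This excludes rigid roots unless $m=2$, where they give one path. Otherwise, $\Omega=2$ says that $T_l=T_k$, or that $T_k\notin\Z$ and $T_l=T_k\pm\half$. So for some $r$ we have $T_1=\dots=T_r\notin\Z$ and $T_{r+1}=\dots=T_\delta\in\Z$, and the two values differ by $\pm\half$ when $0<r<\delta$. There are $4$ such sequences for $r=0$, and $8$ for each $0<r<\delta$. The value $r=\delta$ occurs only for even $m$, and gives $4$. The total is $4m$ for both parities of $m$. By Lemma \ref{cell} each path accounts for at most one orbit.
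\end{proof}

\end{document}
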